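\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,lmodern,parskip,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\d}{\mathrm{d}}

\title{\scshape A short proof of the percolation criterion for inhomogeneous long-range models on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gracar, L\"uchtrath and M\"onch showed that the one-dimensional weight-dependent random connection model has a supercritical phase if its effective decay exponent is below $2$, and has none if the exponent is above $2$. We give a short proof of this theorem. We write each vertex mark as the infimum of independent marks, one for every dyadic scale. Chebyshev's inequality then gives a linear recursion for the mean size of the largest cluster in an interval, and percolation follows by summing it. The argument bounds the threshold explicitly and works on every stationary point process of positive and finite intensity. Absence of percolation follows from the Borel--Cantelli lemma and ergodicity.

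\medskip\noindent
\textbf{AMS-MSC 2020:} 05C80 (Primary), 60K35 (Secondary)
\end{abstract}

\section{Introduction and overview}

\subsection*{Background and earlier work}

An infinite cluster on the line needs long edges. Suppose that integers at distance $r$ are joined independently with probability of order $r^{-\delta}$. Then percolation is possible for $\delta\le2$, by Newman and Schulman~\cite{NS}, and impossible for $\delta>2$ outside trivial cases, by Schulman~\cite{Sch}. In the \emph{weight-dependent random connection model}~\cite{GHMM}, vertices also carry random marks, which make edges with a common endpoint dependent. Gracar, L\"uchtrath and M\"onch~\cite{GLM} found the exponent that replaces $\delta$ in this setting. Their theorem is the subject of this note.

The harder half of the theorem is the existence of a supercritical phase. Its proof in~\cite{GLM} adapts the renormalisation of Duminil-Copin, Garban and Tassion~\cite{DGT}. It uses overlapping blocks on superexponential scales and a quadratic recursion for the probability that a block has no dense cluster. It also needs uniform control of empirical mark distributions, large deviation bounds for the vertex spacings, and a comparison with Erd\H{o}s--R\'enyi graphs at the first scale. Above all, conditioning on a large cluster biases the marks in it, and this is treated by random tagging and the FKG inequality.

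Related renormalisations were developed by M\"onch~\cite{Mo} and, for power-law kernels, by Jorritsma, Komj\'athy and Mitsche~\cite{JKM}. Two recent papers take other routes in particular cases. Amit~\cite{Am} bounds the threshold of the model without marks by a second moment argument for random paths. Gracar and Lees~\cite{GL} treat a scale-invariant kernel by a Peierls argument on independent bands of marks.

Our proof needs none of the ingredients of~\cite{GLM} listed above. It rests on two observations.
\begin{enumerate}[(A)]
\item A uniform mark is the infimum of a sequence of independent marks with densities bounded from below. Each scale can therefore use its own marks, about which the smaller scales reveal nothing.
\item When the largest clusters of two adjacent intervals fail to merge, only the smaller one is lost. A large cluster is rarely lost and a small one costs little, so the \emph{expected} loss has a bound that does not depend on the cluster sizes. Hence there is no need to distinguish good and bad blocks.
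\end{enumerate}

Several ideas are borrowed. Dyadic hierarchies go back to Dyson~\cite{Dy}. Largest clusters in hierarchical blocks are a standard tool in long-range percolation, see~\cite{KMT,Hu,BH}. A summable loss of density and the final passage to the percolation probability appear in~\cite{DGT}. Observation (A) is a form of sprinkling, which is used in other forms for weighted models in~\cite{JKM}. For the absence of percolation we keep the strategy of~\cite{GLM}, namely truncating the marks and finding cut points as in~\cite{Sch}, and only shorten its execution. The contribution of this note is the combination of (A) and (B).

Throughout, $\sharp A$ is the cardinality of $A$, and $\wedge$ and $\vee$ denote minimum and maximum.

\subsection{The result}

The model is specified by two functions. The \emph{kernel} $g\colon(0,1)^2\to(0,\infty)$ is symmetric and non-decreasing in each argument, and $1/g$ is integrable. The \emph{profile} $\rho\colon(0,\infty)\to[0,1]$ is non-increasing and integrable. The vertices of $\G_\beta$, $\beta>0$, are the points of a unit intensity Poisson process on $\R$, with independent marks $T_x$ uniform on $(0,1)$. Given the marked points, each pair $\{x,y\}$ is an edge independently with probability
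\[
\rho\big(\beta^{-1}g(T_x,T_y)\,|x-y|\big).
\]
Let $\theta(\beta)$ be the probability that a typical vertex lies in an infinite component, and let $\beta_c=\inf\{\beta>0\colon\theta(\beta)>0\}$. For $r>0$ and $m>1$ put
\[
I(r,m)=\int_{1/m}^1\int_{1/m}^1\rho\big(g(s,t)\,r\big)\,\d s\,\d t .
\]
This is non-decreasing in $m$. With $\log0=-\infty$, the \emph{effective decay exponents} are
\[
\delta^+=-\lim_{\mu\downarrow0}\liminf_{n\to\infty}\frac{\log I(n,n^{1-\mu})}{\log n},
\qquad
\delta^-=-\lim_{\mu\downarrow0}\limsup_{n\to\infty}\frac{\log I(n,n^{1+\mu})}{\log n}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{GLM}}]\label{thm:main}
For every kernel and every profile the following hold.
\begin{enumerate}[(a)]
\item If $\delta^+<2$, then $\beta_c<\infty$.
\item If $\delta^->2$, then $\beta_c=\infty$.
\end{enumerate}
\end{theorem}

The mechanism behind (a) is easiest to see without marks. Let each pair in an interval of length $n$ be joined with probability at least $p\approx n^{-\delta}$. Take the largest cluster in each half, and let $M$ be the smaller of their sizes. The two clusters stay apart with probability at most $e^{-pM^2}$. The expected loss is thus at most $Me^{-pM^2}\le p^{-1/2}\approx n^{\delta/2}$, whatever $M$ is. The loss in density is of order $n^{\delta/2-1}$, which is summable over dyadic $n$ precisely when $\delta<2$. With marks, the role of $p^{-1/2}$ is taken by any $m$ such that $m^2I(n,m)\ge1$.

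\subsubsection*{Organisation of the paper.}
Section~\ref{sec:setup} sets up the model on general point processes, states two propositions and deduces Theorem~\ref{thm:main} from them. The propositions are proved in Sections~\ref{sec:super} and~\ref{sec:sub}.

\section{General setting and proof of Theorem~\ref{thm:main}}\label{sec:setup}

\subsection{Construction of the model}

Let $\eta$ be a stationary simple point process on $\R$ with intensity $\lambda\in(0,\infty)$. This includes Poisson processes, stationary renewal processes and the uniformly shifted lattice. Given $\eta$, let the vertex marks $T_x$ and the edge marks $U_{xy}$, indexed by points and by unordered pairs of points, be independent and uniform on $(0,1)$. The graph $\G_\beta$ has vertex set $\eta$, and $\{x,y\}$ is an edge if
\begin{equation}\label{eq:edge}
U_{xy}\le\rho\big(\beta^{-1}g(T_x,T_y)\,|x-y|\big).
\end{equation}
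Write $\C_x$ for the component of $x$ and $\P_0$ for the Palm measure, so that $\theta(\beta)=\P_0\{\sharp\C_0=\infty\}$. By the definition of $\P_0$, every interval $B$ of length $|B|$ satisfies
\begin{equation}\label{eq:palm}
\E\,\sharp\{x\in\eta\cap B\colon\sharp\C_x>n\}=\lambda|B|\,\P_0\{\sharp\C_0>n\}.
\end{equation}

In Section~\ref{sec:sub} we use the standard fact that an i.i.d.\ marking of a stationary ergodic point process is ergodic, cf.~\cite[Section~2.1]{MR}. The edge marks fit this description if we attach to each vertex the sequence of edge marks leading to its right. Thus $\G_\beta$ is ergodic whenever $\eta$ is. In the Poisson case this is immediate, because the marked configurations in the intervals $[j,j+1)$, $j\in\Z$, are i.i.d.

\subsection{Two summability criteria}

\begin{proposition}[Percolation]\label{prop:super}
Suppose that there are an integer $k_0$ and numbers $m_k>1$, $k\ge k_0$, such that
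\begin{equation}\label{eq:A}
m_k^2\,I(2^k,m_k)\ge1\quad\text{for all }k\ge k_0,
\qquad\text{and}\qquad
\Sigma:=\sum_{k\ge k_0}\sqrt{m_k2^{-k}}<\infty .
\end{equation}
Then, for every $\beta>0$,
\[
\theta(\beta)\ge\frac{1}{2^{k_0}m_{k_0}\Sigma^2}-\frac{3\Sigma^2}{\lambda\beta}.
\]
In particular, $\beta_c\le3\cdot2^{k_0}m_{k_0}\Sigma^4/\lambda<\infty$.
\end{proposition}

\begin{proposition}[No percolation]\label{prop:sub}
Let $\eta$ be a Poisson process, or let $\eta$ be ergodic and $\rho(0+)<1$. Suppose that there are numbers $m_k>1$ such that
\begin{equation}\label{eq:B}
\sum_{k\ge1}\Big(\frac{2^k}{m_k}+4^kI(2^k,m_k)\Big)<\infty .
\end{equation}
Then, for every $\beta>0$, almost surely all components of $\G_\beta$ are finite.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $\delta^+<2$, there are $\mu,c\in(0,1)$ with $I(n,n^{1-\mu})\ge n^{-2+2c}$ for all large $n$. For $\varepsilon=\mu\wedge c$, monotonicity in $m$ gives $I(n,n^{1-\varepsilon})\ge n^{-2(1-\varepsilon)}$ for these $n$. So \eqref{eq:A} holds with $m_k=2^{(1-\varepsilon)k}$ and $k_0$ large, and Proposition~\ref{prop:super} applies.

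(b) If $\delta^->2$, there are $\mu,c>0$ with $I(n,n^{1+\mu})\le n^{-2-c}$ for all large $n$. So \eqref{eq:B} holds with $m_k=2^{(1+\mu)k}$, and Proposition~\ref{prop:sub} applies.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Part (a) of the theorem thus holds for every stationary $\eta$ of positive and finite intensity. The spacing condition of~\cite[Definition~2.1]{GLM} is not needed. The polynomial margin can also be reduced to a logarithmic one, since the series in \eqref{eq:A} converges for $m_k=2^kk^{-3}$.
\item With $m_k=2^{(1+\mu)k}$, Proposition~\ref{prop:sub} contains Proposition~2.4 and Corollary~2.6 of~\cite{GLM}.
\item Proposition~\ref{prop:super} takes the place of the auxiliary criterion~\cite[Proposition~2.3]{GLM}. We do not compare the two, because condition (A1) there needs adjusting. As printed in the version of 15 August 2025, its term $n=2$ is of order $K$ rather than $o(1)$, since $rI(r,m)\le\|\rho\|_1\|1/g\|_1$.
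\end{enumerate}
\end{remark}

\section{Proof of Proposition~\ref{prop:super}}\label{sec:super}

\subsection{Joining two vertex sets}

We first bound the expected loss from one attempted merger.

\begin{lemma}\label{lem:join}
Let $p\colon(0,1)^2\to[0,1]$ be symmetric and non-increasing in each argument, and let $m>1$ satisfy $m^2\int_{1/m}^1\int_{1/m}^1p(s,t)\,\d s\,\d t\ge1$. Let $V$ and $W$ be disjoint finite sets whose elements carry i.i.d.\ marks $S_x\in(0,1)$ with density at least $a>0$. Given the marks, join each pair $(x,y)\in V\times W$ independently with probability $p(S_x,S_y)$. Then
\[
(\sharp V\wedge\sharp W)\;\P\{\text{no pair is joined}\}\le\frac{3m}{a}.
\]
\end{lemma}

\begin{proof}
Put $M=\sharp V\wedge\sharp W$ and $L=m/a$. We may assume that $M>L$, as the claim is trivial otherwise. Discarding elements, we may assume that $\sharp V=\sharp W=M$. We also replace $p(s,t)$ by $p(s\vee\frac1m,t\vee\frac1m)$, which preserves the hypotheses and can only remove edges.

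For independent marks $S,S'$, let $h(s)=\E\,p(s,S')$ and $q=\E\,h(S)$. The lower bound on the density gives $q\ge a^2m^{-2}=L^{-2}$. The function $h$ equals its maximum on all of $(0,1/m]$, and $S$ lies in this interval with probability at least $1/L$. Hence $\max h\le Lq$. Two pairs with exactly one common element are therefore both joined with probability $\E\,h(S)^2\le Lq^2$, while disjoint pairs are independent. So the number $Z$ of joined pairs satisfies
\[
\E Z=M^2q,\qquad\operatorname{Var}Z\le M^2q+2M^3Lq^2 .
\]
By Chebyshev's inequality,
\[
\P\{Z=0\}\le\frac1{M^2q}+\frac{2L}{M}\le\frac{L^2}{M^2}+\frac{2L}{M}\le\frac{3L}{M}.\qedhere
\]
\end{proof}

\subsection{One mark for each scale}

For $k\ge k_0$ put $a_k=\sqrt{m_k2^{-k}}/\Sigma$, so that $\sum_ka_k=1$. Given $\eta$, let $S^k_x$, for $x\in\eta$ and $k\ge k_0$, be independent of each other and of the edge marks, with
\[
\P\{S_x^k\ge t\}=(1-t)^{a_k},\qquad0<t<1 .
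\]
The density of $S^k_x$ is $a_k(1-t)^{a_k-1}\ge a_k$. Moreover $\P\{\inf_kS_x^k\ge t\}=\prod_k(1-t)^{a_k}=1-t$. We may therefore construct $\G_\beta$ with the vertex marks
\[
T_x=\inf_{k\ge k_0}S_x^k .
\]

A \emph{$k$-block} is an interval $[j\beta2^k,(j+1)\beta2^k)$ with $j\in\Z$. A pair of vertices has \emph{level} $k$ if $k$ is the least integer $\ge k_0$ for which both lie in the same $k$-block. Let $\cH$ be the graph on $\eta$ in which a pair $\{x,y\}$ of level $k$ is an edge if
\[
U_{xy}\le p_k(S_x^k,S_y^k),\qquad\text{where }p_k(s,t)=\rho\big(g(s,t)2^k\big).
\]
Pairs separated by the origin have no level and are not joined. A pair of level $k$ satisfies $|x-y|\le\beta2^k$, $T_x\le S_x^k$ and $T_y\le S_y^k$. By \eqref{eq:edge} and monotonicity, $\cH$ is thus a subgraph of $\G_\beta$. Given $\eta$, different levels of $\cH$ are independent, because they use disjoint families of marks.

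For a $k$-block $B$, let $\C(B)$ be the vertex set of the largest component of the subgraph of $\cH$ induced by $\eta\cap B$. Ties are broken by the leftmost vertex, and $\C(B)=\emptyset$ if $B$ contains no vertex. By stationarity,
\[
D_k=\E\,\sharp\C(B)
\]
is the same for all $k$-blocks $B$.

\begin{lemma}\label{lem:rec}
We have $D_{k_0}\ge(a_{k_0}/m_{k_0})^2\lambda\beta2^{k_0}$, and
\[
D_k\ge2D_{k-1}-\frac{3m_k}{a_k}\qquad\text{for all }k>k_0 .
\]
\end{lemma}

\begin{proof}
Given $\eta$, a pair of level $k_0$ is an edge of $\cH$ with probability at least $a_{k_0}^2I(2^{k_0},m_{k_0})\ge(a_{k_0}/m_{k_0})^2=:q_0$. If a $k_0$-block contains $N\ge1$ vertices, then its leftmost vertex and that vertex's neighbours in the block form a connected set of expected size at least $1+(N-1)q_0\ge Nq_0$. Averaging over $\eta$ gives the first claim.

Now let $B$ be a $k$-block with $k>k_0$, and let $V=\C(B')$ and $W=\C(B'')$, where $B',B''$ are its two halves. If an edge of $\cH$ joins $V$ to $W$, then $V\cup W$ is connected. Otherwise we still have the larger of the two sets. Thus
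\begin{equation}\label{eq:merge}
\sharp\C(B)\ge\sharp V+\sharp W-(\sharp V\wedge\sharp W)\,\mathbf{1}\{\text{no edge of $\cH$ joins $V$ to $W$}\}.
\end{equation}
Condition on $\eta$ and on the edges of $\cH$ of level less than $k$. This determines $V$ and $W$. All pairs in $V\times W$ have level $k$, and the variables $S_x^k$ and $U_{xy}$ that decide them keep their original joint law. So Lemma~\ref{lem:join} applies with $p=p_k$, $m=m_k$ and $a=a_k$. It bounds the conditional expectation of the subtracted term in \eqref{eq:merge} by $3m_k/a_k$. Taking expectations gives the second claim.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Divide the recursion of Lemma~\ref{lem:rec} by $\lambda\beta2^k$ and sum. By the choice of $a_k$, for every $k\ge k_0$,
\[
\frac{D_k}{\lambda\beta2^k}
\ge\Big(\frac{a_{k_0}}{m_{k_0}}\Big)^2-\frac{3}{\lambda\beta}\sum_{j>k_0}\frac{m_j}{a_j2^j}
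\ge\frac{1}{2^{k_0}m_{k_0}\Sigma^2}-\frac{3\Sigma^2}{\lambda\beta}.
\]
On the other hand, $\C(B)$ is connected in $\G_\beta$, so for every $n$ we have $\sharp\C(B)\le n+\sharp\{x\in\eta\cap B\colon\sharp\C_x>n\}$. By \eqref{eq:palm},
\[
\frac{D_k}{\lambda\beta2^k}\le\frac{n}{\lambda\beta2^k}+\P_0\{\sharp\C_0>n\}.
\]
Let $k\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sub}}\label{sec:sub}

Fix $\beta>0$. An edge $\{x,y\}$ \emph{crosses} $z\in\R$ if $x<z\le y$, and $z$ is a \emph{cut point} if no edge crosses it.

\begin{lemma}\label{lem:cross}
Under the assumptions of Proposition~\ref{prop:sub}, almost surely only finitely many edges cross the origin.
\end{lemma}

\begin{proof}
Let $E_k$ be the event that an edge with length in $[\beta2^k,\beta2^{k+1})$ crosses the origin. Both endpoints of such an edge are among the $N_k$ vertices in $[-\beta2^{k+1},\beta2^{k+1}]$. Either one of these vertices has a mark below $1/m_k$, or two of them at distance at least $\beta2^k$ have marks at least $1/m_k$ and are joined. Hence
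\[
\P(E_k\mid\eta)\le\frac{N_k}{m_k}+N_k^2\,I(2^k,m_k).
\]
By the ergodic theorem $N_k/2^k\to4\lambda\beta$, so by \eqref{eq:B} the right-hand side is almost surely summable. The Borel--Cantelli lemma, applied given $\eta$, shows that only finitely many $E_k$ occur. The edges crossing the origin thus have bounded length, and since $\eta$ is locally finite there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
By Lemma~\ref{lem:cross} there is $R>0$ such that the event
\[
F=\{\text{every edge crossing the origin has both endpoints in }[-R,R]\}
\]
has positive probability. We deduce that the origin is a cut point with positive probability.

Suppose that $\eta$ is Poisson. The event that no edge joins $(-\infty,-R)$ to $(R,\infty)$ contains $F$. It depends only on the graph induced by the vertices outside $[-R,R]$, so it is independent of the event $\{\eta\cap[-R,R]=\emptyset\}$. Both events have positive probability, and on their intersection the origin is a cut point.

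Suppose instead that $\rho(0+)<1$. Condition on $\eta$, on the vertex marks, and on the edge marks of all pairs not contained in $[-R,R]$. This determines whether $F$ occurs. The finitely many remaining pairs are non-edges independently, each with probability at least $1-\rho(0+)>0$. If $F$ occurs and none of them is an edge, the origin is a cut point.

In both cases, the ergodic theorem shows that the set of cut points almost surely has positive density on both half-lines. Every component then lies between two cut points, and is therefore finite.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{Am} G.~Amit. Explicit upper bounds on the threshold of one-dimensional long-range percolation. arXiv:2610.11872, 2026.

\bibitem{BH} J.~B\"aumler and T.~Hutchcroft. A discontinuous percolation phase transition on the hierarchical lattice. arXiv:2512.12124, 2025.

\bibitem{DGT} H.~Duminil-Copin, C.~Garban and V.~Tassion. Long-range models in 1D revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2011.04642.

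\bibitem{Dy} F.~J.~Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969), 91--107.

\bibitem{GHMM} P.~Gracar, M.~Heydenreich, C.~M\"onch and P.~M\"orters. Recurrence versus transience for weight-dependent random connection models. \emph{Electron. J. Probab.} 27 (2022). arXiv:1911.04350.

\bibitem{GL} P.~Gracar and B.~Lees. Rainbow percolation. arXiv:2608.12954, 2026.

\bibitem{GLM} P.~Gracar, L.~L\"uchtrath and C.~M\"onch. Finiteness of the percolation threshold for inhomogeneous long-range models in one dimension. \emph{Electron. J. Probab.} 30 (2025), 1--29. Numbering refers to the version of 15 August 2025.

\bibitem{Hu} T.~Hutchcroft. Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\Z^d$. arXiv:2202.07634, 2022.

\bibitem{JKM} J.~Jorritsma, J.~Komj\'athy and D.~Mitsche. Large deviations of the giant in supercritical kernel-based spatial random graphs. arXiv:2404.02984, 2024.

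\bibitem{KMT} V.~Koval, R.~Meester and P.~Trapman. Long-range percolation on the hierarchical lattice. \emph{Electron. J. Probab.} 17 (2012). arXiv:1004.1251.

\bibitem{MR} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{Mo} C.~M\"onch. Inhomogeneous long-range percolation in the weak decay regime. \emph{Probab. Theory Related Fields} 189 (2024), 1129--1160. arXiv:2303.02027.

\bibitem{NS} C.~M.~Newman and L.~S.~Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104 (1986), 547--571.

\bibitem{Sch} L.~S.~Schulman. Long range percolation in one dimension. \emph{J. Phys. A} 16 (1983), L639--L641.

\end{thebibliography}

\end{document}
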